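\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Dd}{\mathbf{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\Lr}{\Lambda_{\mathrm{rt}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
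\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Canonical bases and Morava $K$-theories]{Canonical bases of Weyl groups\\ and Morava $K$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C08, 14F43, 14M15, 55N22}

\keywords{Soergel bimodule, $p$-canonical basis, oriented cohomology, formal group law, Morava $K$-theory, Bott--Samelson variety}

\begin{abstract}
Let $W$ be the Weyl group of a Kac--Moody root system of rank $r$. Let $\hh$ be an oriented cohomology theory with coefficients in a field of characteristic $p$. The indecomposable summands of the equivariant $\hh$-cohomology of Bott--Samelson varieties define a basis of $\Z[W]$, which for Chow groups is the $p$-canonical basis. We show that this basis depends only on the height $n$ of the formal group law of $\hh$.

In finite and affine type at good primes we prove that every height gives the $p$-canonical basis. For arbitrary $W$ and $p$ we prove the same, for all elements of $W$ at once, whenever $p^n\ge rp^r+7$. On the other hand, for every $p$ we construct root systems for which arbitrarily many Morava $K$-theories give pairwise different bases. For $p=2$ these are the root systems of type $C$.
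\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a generalized Cartan matrix of size $r$ and let $W$ be its Weyl group. A word $I$ in the simple reflections defines a Bott--Samelson variety $Z_I$ over the flag variety of the corresponding Kac--Moody group. The torus-equivariant cohomology of $Z_I$ with coefficients in a field is a direct sum of indecomposable Soergel bimodules $B_w$, $w\in W$ (see \cite{So}, \cite{EW}, \cite{Ab}). In characteristic $0$ their characters form the Kazhdan--Lusztig basis. In characteristic $p$ they form the $p$-canonical basis of \cite{JMW}, \cite{JW}, which for affine $W$ computes the characters of tilting modules of reductive groups \cite{RW}.

Cohomology can be replaced here by any oriented theory $\hh$ in the sense of \cite{LM}. The resulting Schubert calculus is governed by the formal group law $F$ of $\hh$ (see \cite{CPZ}, \cite{HMSZ}, \cite{CZZ}), and it really depends on $F$. For instance, the push-pull operators usually violate the braid relations \cite{BE}. This leads to the following problem:
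\begin{center}
\emph{What are the characters of the indecomposable Soergel bimodules of $\hh$?}
\end{center}
The essential case is that of the Morava $K$-theories $K(n)$. Direct sum decompositions lift from Chow groups to cobordism \cite{VY}, but they can become finer once the periodicity element $v_n$ is inverted. This happens for motives of twisted flag varieties \cite{SS}. So one may expect the theories $K(1),K(2),\ldots$ to produce an infinite sequence of bases leading from the Kazhdan--Lusztig basis to the $p$-canonical one. Infinite sequences of approximations do occur in modular representation theory, as the generations of Lusztig \cite{Lu} and Lusztig--Williamson \cite{LW}, and Yang--Zhao \cite{YZ} have related Lusztig's formulas in type $A$ to Morava $E$-theories.

As far as we know, apart from the additive law the problem has been treated only for the multiplicative law, which has height $1$. For finite $W$ the multiplicative Soergel modules describe tilting perverse sheaves by Bezrukavnikov--Riche \cite{BR}, and at good primes Achar--Riche \cite{AR} compared them with the additive ones. Their relation to $K$-theory is due to Eberhardt \cite{Eb}. Bimodules for complex oriented theories in type $A$ appear in the work of Liu \cite{Liu}.

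We attach a basis of $\Z[W]$ to every formal group law over a field. In characteristic $p$ it depends only on the height $n\in\{1,2,\ldots,\infty\}$, and we denote it by $\{b_w^{(n)}\}$. The index $n=0$ stands for characteristic $0$. Then $b^{(0)}$ is the Kazhdan--Lusztig basis, $b^{(\infty)}$ is the $p$-canonical basis (both with the Hecke parameter set to $1$), and each basis expands positively in the preceding ones (Corollary~\ref{cor:height}). Our main results are the following.
\begin{itemize}
\item[-] If $A$ is of finite or affine type and $p$ is good, then
\begin{equation}\label{eq:main}
b_w^{(n)}=b_w^{(\infty)}\quad\text{for all } w\in W
\end{equation}
at every height $n\ge 1$. In fact the monoidal category of Soergel bimodules does not depend on the formal group law (Theorem~\ref{thm:good}).
\item[-] For arbitrary $A$ and $p$ the equality \eqref{eq:main} holds if $p^n\ge rp^r+7$. In finite and affine type it holds if $p^n\ge |\Phi^+|+8$, where $\Phi$ is the underlying finite root system (Theorem~\ref{thm:large}).
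\item[-] For every $p$ and every $r\ge 2$ there are a matrix $A$ of size $r$ and an element $w$ such that the coefficient of $1$ in $b_w^{(n)}$ equals $\min(p^n,r)$ for all $n$. For $p=2$ the matrix is of type $C_r$ (Theorem~\ref{thm:lens}).
\end{itemize}
Thus Morava $K$-theories do give new canonical bases, at every prime and every height. However, a given root system has only finitely many of them at each prime, and an affine one has none at good primes. In particular, they do not realize the generations. For a single $w$ the equality in \eqref{eq:main} holds for large $n$ by degree reasons. The point of the second result is that the bound is independent of $w$, although $W$ is infinite.

Below these bounds, at bad primes or in indefinite type, we express the bases through the ranks of explicit matrices over the Lazard ring (Theorem~\ref{thm:class}). We do not decide in general which of these finitely many bases coincide.

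\medskip

Section~\ref{sec:lat} introduces the bimodules, following the approach of Abe \cite{Ab}. In section~\ref{sec:braid} we use the formal affine Demazure algebra to construct morphisms that replace the missing braid relations. In section~\ref{sec:can} we adapt Libedinsky's light leaves \cite{Li} and classify the indecomposable objects. Good primes are treated in section~\ref{sec:good} and large heights in section~\ref{sec:large}. The last section contains the examples.

\section{Bott--Samelson lattices}\label{sec:lat}

This section fixes the coefficient rings and defines the category $\HH$ of Soergel bimodules of a formal group law (Definition~\ref{dfn:cat}). We also equip the Bott--Samelson objects with perfect bilinear forms.

\medskip

Let $A=(a_{st})$ be indexed by the set $\Sigma$ of simple reflections. A \emph{root datum} is a free abelian group $\Lambda$ of finite rank with elements $\alpha_s\in\Lambda$ and $\alpha_s^\vee\in\Lambda^\vee$ such that $\langle\alpha_s^\vee,\alpha_t\rangle=a_{st}$. We do not require the $\alpha_s$ to be linearly independent. The group $W$ acts on $\Lambda$ by $s\lambda=\lambda-\langle\alpha_s^\vee,\lambda\rangle\alpha_s$. The root lattice $\Lr=\bigoplus_s\Z\alpha_s$ maps equivariantly to every $\Lambda$. By a root we mean a real root $\beta\in\Lr$ or its image in $\Lambda$.

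Let $F$ be a one-dimensional commutative formal group law over a ring $R$. The formal group algebra $\Ss=R[[\Lambda]]_F$ of \cite{CPZ} is a power series ring $R[[t_1,\ldots,t_d]]$ with elements $x_\lambda$, $\lambda\in\Lambda$, such that $x_{\lambda+\mu}=F(x_\lambda,x_\mu)$. As the variables $t_i$ one can take the $x_\lambda$ for $\lambda$ in any basis of $\Lambda$. The group $W$ acts by $w(x_\lambda)=x_{w\lambda}$. Let $\epsilon\colon\Ss\to R$ be the constant term.

We work with triples $(R,F,\Lambda)$ of two kinds.
\begin{itemize}
\item[-] The \emph{universal} triple consists of the Lazard ring $\LL$, the universal law and $\Lr$.
\item[-] In a \emph{local} triple $R$ is a complete noetherian local domain with residue field $k$ (for example $R=k$), and every $\alpha_s$ is non-zero in $\Lambda\otimes k$. Then $\Ss$ is a complete noetherian local ring, with maximal ideal denoted by $\mm$.
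\end{itemize}
In both cases $\Ss$ is a domain and $x_\beta\neq0$ for all roots $\beta$. Let $\Qq$ be the field of fractions of $\Ss$. Put $x_s=x_{\alpha_s}$. Then $\nu_s=x_{-\alpha_s}/x_s$ is a unit congruent to $-1$ modulo $x_s$, and the Demazure operator $\Delta_s(f)=(f-s(f))/x_s$ preserves $\Ss$.

\begin{dfn}
A \emph{lattice} is a finite-dimensional $W$-graded $\Qq$-vector space $M_\Qq=\bigoplus_y M_\Qq^y$ together with a free $\Ss$-submodule $M$ of full rank which is stable under the right action
\[
m\cdot f=\sum_y y(f)\,m^y,\qquad f\in\Ss.
\]
Here $m^y$ is the component of $m$ of degree $y$. A morphism $M\to N$ is a graded linear map $M_\Qq\to N_\Qq$ sending $M$ into $N$. The \emph{stalk} $M^y$ is the projection of $M$ to $M_\Qq^y$, the \emph{costalk} is $M_y=M\cap M_\Qq^y$, and the \emph{character} is
\[
\ch M=\sum_y(\dim_\Qq M_\Qq^y)\,y\in\Z[W].
\]
The \emph{support} of $M$ is the set of $y$ with $M^y\ne0$.
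\end{dfn}

The tensor product $M\otimes N=M\otimes_\Ss N$ is a lattice, with $M_\Qq^y\otimes_\Qq N_\Qq^z$ placed in degree $yz$. The unit object is $\Ss$ in degree $1$, and $\ch$ is multiplicative. Put
\[
B_s=\{(a,b)\in\Ss\oplus\Ss\mid a\equiv b \bmod x_s\},
\]
with $a$ in degree $1$ and $b$ in degree $s$. It has the basis $u=(1,1)$, $c=(x_s,0)$, and
\begin{equation}\label{eq:right}
u\cdot f=s(f)\,u+\Delta_s(f)\,c,\qquad c\cdot f=f\,c.
\end{equation}
For any lattice $M$ we obtain
\begin{equation}\label{eq:pairs}
M\otimes B_s=\{(m,m')\in M\oplus M\mid m-m'\in M\cdot x_s\},
\end{equation}
where the component of $(m,m')$ of degree $y$ is $(m^y,(m')^{ys})$.

For a word $I=(s_1,\ldots,s_l)$ set $B_I=B_{s_1}\otimes\cdots\otimes B_{s_l}$. The tensor products of the elements $u$ and $c$ form its \emph{standard basis}. We write $u_I=u\otimes\cdots\otimes u$.

\begin{dfn}\label{dfn:cat}
For a local triple, $\HH=\HH(R,F,\Lambda)$ is the category of direct summands of finite direct sums of the lattices $B_I$.
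\end{dfn}

Endomorphism rings in $\HH$ are finite algebras over the complete local ring $\Ss$. Hence indecomposable objects have local endomorphism rings, and $\HH$ is a Krull--Schmidt category.

\begin{rem}
If $F$ is the law of $\hh$ and $T$ is the torus with character group $\Lambda$, then $\Ss=\hh_T(pt)$ and $B_I=\hh_T(Z_I)$, cf.\ \cite{CZZ}. The grading records the images of the fixed points of $Z_I$ in the flag variety. The proofs do not use this interpretation.
\end{rem}

A \emph{form} on a lattice $M$ is a perfect symmetric $\Ss$-bilinear pairing $M\times M\to\Ss$ for which different components are orthogonal. Right multiplications are then self-adjoint, and
\begin{equation}\label{eq:dual}
M_y=\{m\in M_\Qq^y\mid\langle m,M^y\rangle\subseteq\Ss\}\simeq\Hom_\Ss(M^y,\Ss).
\end{equation}
Forms on $M$ and $N$ give the pairing
\[
\langle m\otimes n,m'\otimes n'\rangle=\langle m\cdot\langle n,n'\rangle,m'\rangle
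\]
on $M\otimes N$. It is perfect, as one sees by choosing dual bases of $N$. Taking adjoints $g\mapsto g^\dagger$ commutes with tensor products of morphisms.

We give $B_s$ the form $\langle(a,b),(a',b')\rangle=(aa'-bb')/x_s$. It is perfect because $\langle u,u\rangle=0$ and $\langle u,c\rangle=1$. This defines a form on every $B_I$.

For $y\in W$ let $e(y)$ be the product of the $x_\beta$ over all positive roots $\beta$ with $y^{-1}\beta<0$. Let $I$ be a reduced word for $y$. Then the support of $B_I$ consists of elements $\le y$ in the Bruhat order, and the component of degree $y$ is one-dimensional. Let $\tau$ be the coordinate on this component with $\tau(u_I)=1$. It vanishes on the other standard basis vectors. The form restricts to $\pm\tau(m)\tau(m')/e(y)$ on this component. So by \eqref{eq:dual}
\begin{equation}\label{eq:top}
\tau\big((B_I)^y\big)=\Ss,\qquad \tau\big((B_I)_y\big)=e(y)\Ss.
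\end{equation}

\section{The braid morphisms}\label{sec:braid}

Here we construct three kinds of morphisms between the lattices $B_I$ over the Lazard ring. Only the third kind requires an argument (Lemma~\ref{lem:braid}).

\medskip

In this section the triple is universal. Define $\eta_s\colon B_s\to\Ss$ by $(a,b)\mapsto a$. In the notation of \eqref{eq:pairs} define
\[
\mu_s\colon B_s\otimes B_s\to B_s,\qquad
\big((a,b),(a',b')\big)\mapsto\Big(\frac{a-b'}{x_s},\frac{a'-b}{x_s}\Big).
\]
This map is graded. To see that it lands in $B_s$, write $a-a'=fx_s$, $b-b'=g\nu_sx_s$ with $f\equiv g \bmod x_s$, and $a'-b'=hx_s$. The image is $(h+f,h-g\nu_s)$, which lies in $B_s$ because $\nu_s\equiv-1$.

Now let $s\ne t$ generate a finite group $V$ of order $2m$, so that $m\le6$. Let $w_0$ be its longest element and let $x_V=e(w_0)$ be the product of the $x_\beta$ over the positive roots of $V$. Consider the twisted group algebra $\Qq_V=\bigoplus_{y\in V}\Qq\delta_y$, where $\delta_yf=y(f)\delta_y$. The formal affine Demazure algebra $\Dd$ of \cite{HMSZ} is its subring generated by $\Ss$ and the elements $X_s=x_s^{-1}(1-\delta_s)$ and $X_t$.

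\begin{lem}\label{lem:pairing}
The pairing $\big(\sum a_y\delta_y,\sum b_y\delta_y\big)=\sum a_yb_y\,y(x_V)$ on $\Qq_V$ maps $\Dd\times\Dd$ to $\Ss$.
\end{lem}

\begin{proof}
Right multiplication by $f\in\Qq$ is self-adjoint. Since $s(x_V)=\nu_sx_V$, the adjoint of right multiplication by $\delta_s$ is right multiplication by $\delta_s\nu_s$. So the adjoint of right multiplication by $X_s$ is right multiplication by
\[
(1-\delta_s\nu_s)x_s^{-1}=X_s+\frac{1-\nu_s^{-2}}{x_s}\,\delta_s\in\Dd.
\]
It therefore suffices to show that $(1,d)=c_1x_V$ lies in $\Ss$ for all $d=\sum c_y\delta_y\in\Dd$.

Let $\Ss'=(\LL\otimes\mathbb{Q})[[\Lr]]_F$. The map $\lambda\mapsto\log_F(x_\lambda)$ identifies $\Ss'$ equivariantly with a completed symmetric algebra, and it sends a root $\beta$ to a unit multiple of $x_\beta$. Let $\Pi$ be the product of the positive roots of $V$. The rational symmetric algebra is free over its $V$-invariants, and the pairing $\sum_yy(fg/\Pi)$ is perfect \cite{De}. Dual bases $f_i$, $g_i$ satisfy $\sum_if_i\,y(g_i)=0$ for $y\neq1$ and $\sum_if_ig_i=\Pi$. Since $\Dd$ acts on $\Ss'$, we get
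\[
c_1\Pi=\sum_if_i\,d(g_i)\in\Ss'.
\]
Hence $c_1x_V$ lies both in $\Ss'$ and in the localization of $\Ss$ at the $x_\beta$. Every root is a part of a basis of $\Lr$, so $x_\beta$ can be taken as one of the variables. Thus an element of $\Ss$ which is divisible by $x_\beta$ in $\Ss'$ is divisible by $x_\beta$ in $\Ss$. It follows that $c_1x_V\in\Ss$.
\end{proof}

\begin{lem}\label{lem:braid}
Let $I$ and $I'$ be the two reduced words for $w_0$. There is a morphism $\sigma_{st}\colon B_I\to B_{I'}$ with $\tau\circ\sigma_{st}=\tau$.
\end{lem}

\begin{proof}
The graded map $(a,b)\mapsto x_s^{-1}(a-b\delta_s)$ sends $u$ to $X_s$ and $c$ to $1$. Multiplying such maps we get a graded map $\pi_I\colon B_I\to\Dd$. The coefficient of $\delta_{w_0}$ in $\pi_I(n)$ is $\pm\tau(n)/x_V$. By Lemma~\ref{lem:pairing} and the perfectness of the form on $B_{I'}$, the formula
\[
\langle\sigma(n),n'\rangle=\big(\pi_I(n),\pi_{I'}(n')\big)
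\]
defines a morphism $\sigma\colon B_I\to B_{I'}$. In degree $w_0$ it gives $\tau\circ\sigma=\pm\frac{w_0(x_V)}{x_V}\,\tau$. The factor is a unit, and we divide $\sigma$ by it.
\end{proof}

We call $\eta_s$, $\mu_s$, $\sigma_{st}$ and their adjoints \emph{elementary}. A composite of morphisms $\id\otimes g\otimes\id$ with $g$ elementary is called \emph{standard}. Any two reduced words for one element are related by braid moves. So the corresponding lattices are related by a standard morphism preserving $\tau$.

\begin{rem}\label{rem:degree}
Give $x_\lambda$ the weight $1$, and give the coefficient of $X^iY^j$ in the universal law the weight $1-i-j$. A power series is \emph{homogeneous} if all its terms have the same weight. Give $u$ and $c$ the weights $0$ and $1$. The form on $B_I$ then has weight $-l$, where $l$ is the length of $I$. By construction $\eta_s$, $\mu_s$, $\sigma_{st}$ are homogeneous of weights $0,-1,0$, and their adjoints are homogeneous of weights $1,0,0$. As $m\le6$, all matrix entries of elementary morphisms in the standard bases are homogeneous of weight at least $-6$.
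\end{rem}

The universal ring $\LL[[\Lr]]_F$ maps equivariantly to the ring $\Ss$ of any local triple. The grading of $B_I$ is defined after inverting only the $x_\beta$. Hence the matrices of standard morphisms specialize to matrices of morphisms in $\HH$. This specialization is compatible with adjoints and with $\tau$.

\section{The canonical basis of a formal group law}\label{sec:can}

We classify the indecomposable objects of $\HH$ and show that their multiplicities in $B_I$ are the ranks of matrices over $\LL$ (Theorem~\ref{thm:class}). The method is that of light leaves and intersection forms \cite{Li}, \cite{JMW}, \cite{EW}, \cite{Ab}. Since the action of $W$ on $\Ss$ is not linear, we give the proofs.

\medskip

Fix a reduced word $I_y$ for each $y\in W$.

\begin{lem}\label{lem:leaves}
For every $I$ and $y$ there is a finite family $L(I,y)$ of standard morphisms $B_I\to B_{I_y}$ with the following property. For every local triple the stalk $(B_I)^y$ is free, and the functionals $\tau\varphi$, $\varphi\in L(I,y)$, form a basis of its dual.
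\end{lem}

\begin{proof}
This is clear for the empty word. Assume it for $M=B_I$ and let $N=M\otimes B_s$. Take $y<z=ys$ and put $\beta=y\alpha_s$. Composing with braid morphisms we may assume that $I_z=(I_y,s)$. Let $L(I,y)=\{\varphi_i\}$ and $L(I,z)=\{\psi_j\}$.

Write $\psi_j(m)=(n,n')\in B_{I_y}\otimes B_s$ and put $\psi_j^0=\tau(n)$, $\psi_j^1=\tau(n')$. Then $\psi_j^0$ is a functional on $M^y$, and $\psi_j^1=\tau\psi_j$ is a functional on $M^z$. By \eqref{eq:pairs} we have $\psi^0_j(m^y)\equiv\psi^1_j(m^z)\bmod x_\beta$ for all $m\in M$.

Identify $N_\Qq^y$ and $N_\Qq^z$ with $M_\Qq^y\oplus M_\Qq^z$ by means of $(m^y,(m')^z)$ and $((m')^y,m^z)$ respectively. The condition in \eqref{eq:pairs} is symmetric, so both stalks become the same module $K$. We claim that
\begin{equation}\label{eq:stalk}
K=\{(a,b)\in M^y\oplus M^z\mid \psi_j^0(a)\equiv\psi_j^1(b)\bmod x_\beta\ \text{ for all }j\}.
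\end{equation}
The inclusion $\subseteq$ holds because $x_s$ acts on $M^z$ from the right as $x_{-\beta}$. Conversely, let $(a,b)$ satisfy the congruences and choose $m\in M$ with $m^y=a$. The $\psi_j^1$ form a basis of the dual of $M^z$, so $b-m^z\in x_\beta M^z$. Thus $b=(m+m''\cdot x_s)^z$ for some $m''\in M$, which proves the claim.

By \eqref{eq:stalk} the module $K$ is free, and its dual has the basis
\[
\tau\varphi_i(a),\qquad \big(\psi_j^0(a)-\psi_j^1(b)\big)/x_\beta.
\]
On $N^z$ these are the functionals given by the morphisms $\varphi_i\otimes\id$ and $(\id\otimes\mu_s)(\psi_j\otimes\id)$ from $N$ to $B_{I_z}$. On $N^y$ they are given by the composites of these morphisms with $\id\otimes\eta_s$.
\end{proof}

For the rest of the section the triple is local.

\begin{lem}\label{lem:max}
For $M\in\HH$ we have $M_y\subseteq e(y)M^y$. Equality holds if $y$ is maximal in the support of $M$.
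\end{lem}

\begin{proof}
For $M=B_I$ the inclusion follows from Lemma~\ref{lem:leaves} and \eqref{eq:top}, and it passes to sums and summands.

Let $M=B_I$ and $\rho_y=\rk M^y$. Fix bases of the spaces $M_\Qq^y$. Let $\vol$ denote the determinant of a basis of a free submodule of full rank, taken up to units. We first show by induction on $I$ that
\begin{equation}\label{eq:vol}
\vol(M)=\prod_ye(y)^{\rho_y}\vol(M^y).
\end{equation}
In the notation of the previous proof, \eqref{eq:pairs} and \eqref{eq:stalk} give
\[
\vol(N)=\vol(M)^2\prod_{y<z=ys}x_\beta^{\rho_y+\rho_z},\qquad
\vol(N^y)=\vol(N^z)=\vol(M^y)\vol(M^z)\,x_\beta^{\rho_z}.
\]
So the induction step reduces to the identity
\[
e(y)^{2\rho_y}e(z)^{2\rho_z}x_\beta^{\rho_y+\rho_z}=\big(e(y)e(z)\big)^{\rho_y+\rho_z}x_\beta^{2\rho_z},
\]
which holds because $e(z)=e(y)x_\beta$.

Consider the map
\[
\Theta=(\Theta_y)\colon M\to\bigoplus_y\Ss^{L(I,y)},\qquad
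\Theta_y(m)=\big(\langle\varphi(m),u_{I_y}\rangle\big)_\varphi .
\]
Over $\Qq$ it is block triangular: $\Theta_y(m)$ depends only on the $m^z$ with $z\le y$, and the diagonal block consists of the functionals $\pm\tau\varphi/e(y)$. By \eqref{eq:vol} the determinant of $\Theta$ is a unit, so $\Theta$ is an isomorphism. Taking preimages of the summand $\Ss^{L(I,y)}$ we find that
\begin{quote}
for every $a\in M^y$ there is $m\in M$ with $m^y=e(y)a$ and $m^z=0$ for all $z\not\ge y$.
\end{quote}
This property passes to sums and summands. If $y$ is maximal in the support, then such an $m$ lies in $M_y$.
\end{proof}

For $M\in\HH$ put
\[
\mult_y(M)=\dim_k\operatorname{im}\big(e(y)^{-1}M_y\to M^y/\mm M^y\big).
\]
For $\varphi,\psi\in L(I,y)$ consider the element $\gamma_{\varphi\psi}=\tau\varphi\psi^\dagger(u_{I_y})$ of the universal ring. It is a diagonal entry of the matrix of $\varphi\psi^\dagger$, and $\varphi\psi^\dagger$ acts by it in degree $y$. Let
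\[
\Gamma(I,y)=\big(\epsilon(\gamma_{\varphi\psi})\big)_{\varphi,\psi},
\]
a square matrix over $\LL$.

\begin{thm}\label{thm:class}
Let $B_y$ be the indecomposable summand of $B_{I_y}$ whose support contains $y$. Then
\begin{itemize}
\item[(i)] every indecomposable object of $\HH$ is isomorphic to exactly one $B_y$;
\item[(ii)] the multiplicity of $B_y$ in $M\in\HH$ equals $\mult_y(M)$;
\item[(iii)] $\mult_y(B_I)$ is the rank of the image of $\Gamma(I,y)$ under $\LL\to R\to k$.
\end{itemize}
\end{thm}

\begin{proof}
Let $n$ be the generator of $(B_{I_y})_y$ with $\langle n,-\rangle=\tau$, so that $\tau(n)=\pm e(y)$. By \eqref{eq:dual} and Lemma~\ref{lem:leaves} the elements $\psi^\dagger(n)$, $\psi\in L(I,y)$, form a basis of $(B_I)_y$. Since $\tau\varphi\big(e(y)^{-1}\psi^\dagger(n)\big)=\pm\gamma_{\varphi\psi}$, we get (iii).

Let $M$ be an indecomposable summand of $B_I$ with projector $\pi$, and suppose that $\mult_y(M)>0$. The elements $\pi\psi^\dagger(n)$ span $M_y$. So some $\varphi\pi\psi^\dagger$ acts in degree $y$ by a unit. It induces an endomorphism of $B_y$ which factors through $M$. The action in degree $y$ gives a ring homomorphism $\End(B_y)\to k$ which does not kill this endomorphism. As $\End(B_y)$ is local, the endomorphism is invertible, and $M\simeq B_y$.

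By Lemma~\ref{lem:max} we have $\mult_y(M)=\rk M^y$ when $y$ is maximal in the support of $M$. Hence every indecomposable object is some $B_y$, and $\mult_y(B_y)=1$. Different $B_y$ have different supports. Since $\mult_y$ is additive, (i) and (ii) follow.
\end{proof}

The characters $b_y=\ch B_y$ form a basis of $\Z[W]$, which we call the \emph{canonical basis} of the triple. It is determined recursively by
\begin{equation}\label{eq:rec}
(1+s_1)\cdots(1+s_l)=\sum_y\rk_k\Gamma(I,y)\cdot b_y.
\end{equation}
So it depends only on the reduction of $F$ to $k$. It does not depend on $\Lambda$, and it does not change under extensions of $k$.

\begin{lem}\label{lem:transport}
Let $\Ss$ and $\Ss'$ be the rings of two local triples. A $W$-equivariant isomorphism $\Ss\to\Ss'$ which maps $x_s\Ss$ onto $x_s\Ss'$ for all $s$ induces a monoidal equivalence $\HH\simeq\HH'$ preserving characters.
\end{lem}

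\begin{proof}
The category of lattices depends only on $\Ss$ with its $W$-action, and $B_s$ depends only on the ideal $x_s\Ss$.
\end{proof}

\begin{cor}\label{cor:height}
For a field $k$ of characteristic $p>0$ the canonical basis depends only on $p$ and on the height $n$ of $F$. Denote it by $\{b^{(n)}_w\}$. In characteristic $0$ there is a single basis $\{b_w^{(0)}\}$. Moreover,
\begin{itemize}
\item[(i)] $b^{(0)}$ and $b^{(\infty)}$ are the Kazhdan--Lusztig basis and the $p$-canonical basis, with the Hecke parameter set to $1$;
\item[(ii)] if $0\le n\le n'\le\infty$, then $b_w^{(n')}\in\sum_y\Z_{\ge0}\,b_y^{(n)}$.
\end{itemize}
\end{cor}

\begin{proof}
An isomorphism $g$ of formal group laws gives an isomorphism $x_\lambda\mapsto g(x_\lambda)$ as in Lemma~\ref{lem:transport}. Over an algebraically closed field of characteristic $p$ the laws are classified by their height, and in characteristic $0$ they are all isomorphic \cite{Ha}. This proves the first claims.

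(i) Take the additive law and a datum in which all $\alpha_s$ and $\alpha_s^\vee$ are non-zero over $k$. Then $B_I$ is the completion of the Bott--Samelson object in Abe's graded category for the realization $\Lambda\otimes k$. By \cite{Ab}, \cite{Ab2} that category is equivalent to the diagrammatic Hecke category of \cite{EW}. The characters of its indecomposable objects form the $p$-canonical basis, which is the Kazhdan--Lusztig basis in characteristic $0$ \cite{JW}. Completion is flat, so it commutes with taking the ring of endomorphisms of all degrees. A finite-dimensional graded algebra with local degree zero part is local. Hence the completions of indecomposable objects are indecomposable.

(ii) It is enough to treat the cases $1\le n<n'$ and $(n,n')=(0,1)$. Choose a law over a complete discrete valuation ring $R$ with height $n'$ over the residue field and height $n$ over the field of fractions. In the first case take the $p$-typical law over $\F_p[[\xi]]$ with $v_n=\xi$, with $v_{n'}=1$ if $n'<\infty$, and with all other $v_i$ equal to $0$. In the second case take the multiplicative law over $\Z_p$. By \eqref{eq:rec} the object $B_w$ over $R$ has character $b_w^{(n')}$. Extending scalars to the field of fractions of $R$ we get an object with the same character in a category of height $n$.
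\end{proof}

\section{Good primes}\label{sec:good}

We show that in finite and affine type the action of $W$ on $\Ss$ can be linearized at good primes (Theorem~\ref{thm:good}). For the multiplicative law and finite $W$ this idea is used in \cite{AR}. In the affine case we rely on the freedom to choose $\Lambda$ given by \eqref{eq:rec}.

\medskip

Let $\Phi$ be an irreducible finite root system with simple roots $\alpha_1,\ldots,\alpha_\ell$. We say that $A$ has \emph{underlying system} $\Phi$ if it is the Cartan matrix either of $\alpha_1,\ldots,\alpha_\ell$ or of $-\theta,\alpha_1,\ldots,\alpha_\ell$. Here $\theta$ is the highest root, or the highest short root, or, in type $B_\ell$ with $\ell\ge1$, twice the highest short root. Every indecomposable matrix of finite or affine type is of this form, see the tables in \cite[Ch.~4]{Ka}.

The bad primes are $2$ in types $B$, $C$, $D$; $2$ and $3$ in types $G_2$, $F_4$, $E_6$, $E_7$; and $2$, $3$, $5$ in type $E_8$. All other primes are \emph{good}.

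We choose a root datum $\Lambda_\Phi$, on which $W$ acts through the Weyl group of $\Phi$, and a finite $W$-stable subset $O\subset\Lambda_\Phi$:
\begin{itemize}
\item[-] in type $A_\ell$, $\Lambda_\Phi=\Z^{\ell+1}$ and $O=\{e_i\}$;
\item[-] in types $B_\ell$, $C_\ell$, $D_\ell$, $\Lambda_\Phi=\Z^\ell$ and $O=\{\pm e_i\}$;
\item[-] in the exceptional types, $\Lambda_\Phi=\Z\Phi$ and $O=\Phi$.
\end{itemize}

\begin{thm}\label{thm:good}
Let $A$ have underlying system $\Phi$, and let $k$ be a field of good characteristic $p$. For every formal group law $F$ over $k$ there is a monoidal equivalence
\[
\HH(k,F,\Lambda_\Phi)\simeq\HH(k,F_{add},\Lambda_\Phi)
\]
preserving characters. In particular, $b_w^{(n)}=b_w^{(\infty)}$ for all $n\ge1$ and all $w\in W$.
\end{thm}

\begin{proof}
Write $\Lambda=\Lambda_\Phi$. All $\alpha_s$ and $\alpha_s^\vee$ are non-zero over $k$. This is clear in type $A$. In the other types it follows from $\langle\alpha_s^\vee,\alpha_s\rangle=2$, since $p$ is odd.

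Consider the $W$-equivariant linear map
\[
\kappa\colon\Lambda^\vee\otimes k\to\mm,\qquad\chi\mapsto\sum_{\omega\in O}\langle\chi,\omega\rangle\,x_\omega.
\]
Its composite with $\mm\to\mm/\mm^2=\Lambda\otimes k$ is given by the form $\sum_{\omega}\langle\chi,\omega\rangle\langle\chi',\omega\rangle$. In the classical types this is the standard form or twice the standard form. In types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ its restriction to the coroot lattice is $8$, $18$, $24$, $36$, $60$ times a form of discriminant $3$, $4$, $3$, $2$, $1$ respectively, and the coroot lattice has index at most $3$ in $\Lambda^\vee$. So in all cases the composite is bijective.

Hence $\kappa$ gives an equivariant section of $\mm\to\mm/\mm^2$. This section extends to an equivariant isomorphism $k[[\Lambda]]_{F_{add}}\to k[[\Lambda]]_F$.

For any law the constant term of $\Delta_s(x_\lambda)$ is $\langle\alpha_s^\vee,\lambda\rangle$, which is non-zero for some $\lambda$. So $x_s\Ss$ is the ideal generated by all $f-s(f)$, and every equivariant isomorphism preserves it. Lemma~\ref{lem:transport} completes the proof.
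\end{proof}

\section{Large heights}\label{sec:large}

In general the action of $W$ on $\Ss$ is not linearizable. We show that at large height it is linear modulo an ideal stable under all Demazure operators, and that this is enough to compute the matrices $\Gamma(I,y)$ for words of any length (Theorem~\ref{thm:large}).

\medskip

Let $\Lambda$ be any root datum and let $P=\Sym(\Lambda/p\Lambda)$. Let $\partial_s$ be the reduction modulo $p$ of the operator $(1-s)/\alpha_s$ on $\Sym(\Lambda)$.

\begin{lem}\label{lem:ideal}
Suppose that a proper homogeneous ideal $J_0\subset P$ is stable under all $\partial_s$ and contains all forms of degree $N$. If $p^n\ge N+7$, then $b_w^{(n)}=b_w^{(\infty)}$ for all $w\in W$.
\end{lem}

\begin{proof}
Let $R=\F_p[v]$, where $v$ has weight $1-p^n$. Let $F$ be the $p$-typical law with $v_n=v$ and $v_i=0$ for $i\ne n$. The map $\LL\to R$ preserves weights. The law has height $n$ at $v=1$ and is additive at $v=0$.

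Write $\Ss=R[[\Lambda]]_F=R[[t_1,\ldots,t_d]]$ and identify $P$ with the subring $\F_p[t_1,\ldots,t_d]$. The operators $\Delta_s$ on $\Ss$ are defined by base change from $\LL$. They are homogeneous of weight $-1$ and reduce to $\partial_s$ modulo $v$. Put
\[
J=J_0\Ss,\qquad \mathcal{A}=P+J.
\]
Then $\mathcal{A}$ is a subring of $\Ss$ and $\epsilon(\mathcal{A})=\F_p$.

Let $f\in\Ss$ be homogeneous of weight at least $-6$. Every term of $f$ divisible by $v$ has degree at least $p^n-1-6\ge N$ in the $t_i$. Therefore
\begin{equation}\label{eq:cong}
f\equiv f|_{v=0}\bmod J,\quad\text{and in particular } f\in\mathcal{A}.
\end{equation}
For $f\in P$ this gives $\Delta_s(f)\equiv\partial_s(f)\bmod J$. If $f\in J_0$, then $\Delta_s(f)$ and $s(f)=f-x_s\Delta_s(f)$ both lie in $J$. The rule $\Delta_s(fg)=\Delta_s(f)g+s(f)\Delta_s(g)$ now shows that $J$ is stable under $\Delta_s$. Hence so is $\mathcal{A}$. Since $x_s\in\mathcal{A}$ by \eqref{eq:cong}, the ring $\mathcal{A}$ is also stable under $s$.

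We claim that the matrix of every standard morphism, specialized to $\Ss$, has entries in $\mathcal{A}$. For elementary morphisms this follows from Remark~\ref{rem:degree} and \eqref{eq:cong}. The non-zero entries of $g\otimes\id$ are entries of $g$. By \eqref{eq:right} the non-zero entries of $\id_{B_s}\otimes g$ have the form $f$, $s(f)$ or $\Delta_s(f)$, where $f$ is an entry of $g$. Finally, matrices over $\mathcal{A}$ are closed under products. This proves the claim.

In particular, the images of all $\gamma_{\varphi\psi}$ lie in $\mathcal{A}$. So the image of $\Gamma(I,y)$ over $\F_p[v]$ has entries in $\F_p$, and it has the same rank at $v=1$ and at $v=0$. The lemma follows from \eqref{eq:rec}.
\end{proof}

\begin{thm}\label{thm:large}
Let $A$ be a generalized Cartan matrix of size $r$ and let $p$ be any prime. Then $b_w^{(n)}=b_w^{(\infty)}$ for all $w\in W$ in each of the following cases:
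\begin{itemize}
\item[(i)] $p^n\ge rp^r+7$;
\item[(ii)] $A$ has underlying system $\Phi$ and $p^n\ge|\Phi^+|+8$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Take $\Lambda=\Lr$, and let $J_0$ be generated by the $W$-invariants of positive degree in $P$. As $\alpha_s\ne0$ in $P$, the operator $\partial_s$ is linear over the invariants. So it preserves $J_0$. Every $\lambda\in\Lambda/p\Lambda$ is a root of the polynomial $\prod_{\mu\in\Lambda/p\Lambda}(X-\mu)$, which has invariant coefficients. Hence $\lambda^{p^r}\in J_0$, and Lemma~\ref{lem:ideal} applies with $N=r(p^r-1)+1\le rp^r$.

(ii) Take $\Lambda=\Lambda_\Phi$. Let $\mathcal{D}$ be the graded ring of operators on $\Sym(\Lambda)$ generated by the multiplications and the operators $(1-s)/\alpha_s$. As in the construction of generalized invariants in \cite{Ka2}, let $J_0$ consist of all $f\in P$ such that $Df$ has zero constant term for every $D\in\mathcal{D}$. This is a proper homogeneous ideal stable under all $\partial_s$.

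The ring $\mathcal{D}$ is contained in the rational nil-Hecke algebra of $\Phi$. The latter is spanned over the polynomials by operators of degree at least $-|\Phi^+|$, see \cite{De}. So $\mathcal{D}$ has no non-zero elements of degree $-|\Phi^+|-1$, and Lemma~\ref{lem:ideal} applies with $N=|\Phi^+|+1$.
\end{proof}

\section{Examples and consequences}

Finally we compute one basis element at all heights. The result shows that neither the restriction on the prime in Theorem~\ref{thm:good} nor the restriction on the height in Theorem~\ref{thm:large} can be dropped.

\medskip

Let $r\ge2$. Let $A(p,r)$ be the Cartan matrix of type $A_r$ with the entry $a_{r-1,r}$ replaced by $-p$. Thus $A(2,r)$ is of type $C_r$. Put $s=s_r$, and let $V\subset W$ be the symmetric group generated by $s_1,\ldots,s_{r-1}$. For a finite set $Y\subset W$ write $[Y]=\sum_{y\in Y}y$.

\begin{thm}\label{thm:lens}
Let $w$ be the longest element of the double coset $VsV$. Then for all $0\le n\le\infty$
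\[
b_w^{(n)}=[VsV]+\min(p^n,r)\,[V].
\]
\end{thm}

\begin{proof}
Take $\Lambda=\Z^r\oplus\Z\delta$ with $\alpha_i=e_i-e_{i+1}$ and $\alpha_i^\vee=e_i^*-e_{i+1}^*$ for $i<r$, and with
\[
\alpha_r=pe_r+\delta,\qquad\alpha_r^\vee=e_r^*+(2-p)\delta^*.
\]
Let $F$ have height $n$ over $k$. Then $\Ss=k[[t_1,\ldots,t_r,x_\delta]]$, and $V$ permutes the variables $t_i=x_{e_i}$. Let $w_0$ be the longest element of $V$ and let $\Pi=\prod_{i<j}(t_i-t_j)$. Each $x_{e_i-e_j}$ is a unit multiple of $t_i-t_j$, so $e(w_0)$ is a unit multiple of $\Pi$.

The ring $\Ss$ is free over $\Ss^V$, and the pairing $\sum_{y\in V}y(fg/\Pi)$ is perfect \cite{De}. So $E=\Ss\otimes_{\Ss^V}\Ss$ is a lattice via $f\otimes g\mapsto(f\,y(g))_{y\in V}$, and it carries the form $\sum_ya_yb_y/y(\Pi)$. The ring $E$ is local, and
\[
C=E/\mm E=k[t_1,\ldots,t_r]/(\text{symmetric polynomials without constant term}).
\]

We first check that $E\simeq B_{w_0}$. Let $I=I_{w_0}$ and consider the bimodule map $\iota\colon E\to B_I$, $f\otimes g\mapsto fu_I\cdot g$. It is graded because $V$ acts faithfully on $\Ss$. The endomorphism $\iota^\dagger\iota$ is the multiplication by an element of $E$ whose component of degree $w_0$ is the unit $\pm\Pi/e(w_0)$. So it is invertible, and $E$ is a summand of $B_I$. Since $\End(E)=E$ is local, $E\simeq B_{w_0}$.

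Let $M=E\otimes B_s\otimes E$. The group $V\cap sVs$ has order $(r-1)!$, so
\begin{equation}\label{eq:char}
\ch M=(r-1)!\,[VsV]+r!\,[V].
\end{equation}
For $z\in V$ the component $M_\Qq^z$ is the sum of the tensor products of components of degrees $(y,1,y^{-1}z)$, $y\in V$. Identify it with $E_\Qq$. In the notation of \eqref{eq:pairs} the element $(m,m')\otimes(1\otimes g)$ has the component $z(g)m$. Hence $M^z=E$. The form of $M$ restricts to $\langle m\cdot x_s^{-1},\tilde m\rangle_E/z(\Pi)$ on this component. So \eqref{eq:dual} gives
\[
M_z=\Pi E\cdot x_s.
\]

If $z\neq w_0$, then $\Pi/e(z)\in\mm$ and $\mult_z(M)=0$. For $z=w_0$ we find that $\mult_{w_0}(M)$ is the rank of the multiplication by $x_s$ on $C$. In $C$ we have $x_\delta=0$, so $x_s=[p]_F(t_r)$. This series is a unit multiple of $t_r^{p^n}$ for $n<\infty$, and it is zero for $n=\infty$. The algebra $C$ is free of rank $(r-1)!$ over $k[t_r]/(t_r^r)$. Therefore
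\[
\mult_{w_0}(M)=(r-1)!\,\big(r-\min(p^n,r)\big).
\]

The element $w$ is maximal in the support of $M$, so $B_w$ occurs in $M$ exactly $(r-1)!$ times. By Corollary~\ref{cor:height} the coefficient of each $y\le w$ in $b_w^{(n)}$ is at least its coefficient in the Kazhdan--Lusztig element $b_w^{(0)}$, hence at least $1$. By \eqref{eq:char} the remaining summands of $M$ are supported on $V$. By Theorem~\ref{thm:class}(ii) they are $\mult_{w_0}(M)$ copies of $E$. Subtracting their characters from \eqref{eq:char} and dividing by $(r-1)!$ gives the formula.
\end{proof}

\begin{cor}
For the matrix $A(p,r)$ the bases $b^{(n)}$ with $p^n<r$ are pairwise different, and they differ from the $p$-canonical basis. In type $C_r$ at $p=2$ the equality \eqref{eq:main} fails if $2^n<r$ and holds if $2^n\ge r^2+8$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:lens} with Theorem~\ref{thm:large}(ii).
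\end{proof}

\begin{ex}
Let $F$ be the formal group law of an elliptic curve in characteristic $p$. Its height is $1$ if the curve is ordinary and $2$ if it is supersingular. In finite and affine type at good primes both cases give the $p$-canonical basis. In type $C_5$ at $p=2$ the coefficient of $1$ in the element $b_w$ of Theorem~\ref{thm:lens} is $2$ for an ordinary curve and $4$ for a supersingular one. It is $1$ in the Kazhdan--Lusztig basis and $5$ in the $2$-canonical basis.
\end{ex}

\begin{ex}
Let $A$ be of type $E_8$ or affine $E_8$, so that $|\Phi^+|=120$. By Theorems~\ref{thm:good} and~\ref{thm:large} the basis of $K(n)$, $n\ge1$, can differ from the $p$-canonical basis only if $p=2$ and $n\le6$, or $p=3$ and $n\le4$, or $p=5$ and $n\le3$.
\end{ex}

\end{document}
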